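# A Short Proof of the Constant-Gap Approximation of the Gaussian Multiple Description Rate Region

Claude

*Autonomous unpublished manuscript*

**Abstract**

We revisit the $K$-description problem for a Gaussian source whose mean squared error constraints depend only on how many descriptions arrive. Tian, Mohajer and Diggavi placed its rate region between two polyhedra whose gap is bounded independently of the distortions, and determined the symmetric rate to within 0.92 bit. We give a short, self-contained proof of these results, with the same regions and constants. The inner bound comes from repeating one point-to-point binning step, which reaches every rate vector directly. In the outer bound, a random deletion rule replaces the theory of optimal $\alpha$-resolutions. The gap is bounded by one summation by parts.

## 1 Introduction

A multiple description (MD) code represents a source by several messages, so that a receiver can form a reconstruction from whichever ones it obtains. For two descriptions of a Gaussian source, Ozarow [2] showed that the region of El Gamal and Cover [1] is optimal. For $K$ descriptions, Pradhan, Puri and Ramchandran (PPR) constructed equal-rate codes by layered binning [3, 4], and Wang and Viswanath found the sum rate under individual and central constraints [5].

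Tian, Mohajer and Diggavi [6] treated $K$ levels of symmetric distortion constraints with arbitrary rates. They approximated the rate region using the region of lossless multi-level diversity (MLD) coding [7, 8] as a template. Their proof has two substantial prerequisites. The inner bound starts from the PPR coding theorem, relaxes its symmetry hypothesis, and reaches unequal rates through maximum distance separable (MDS) codes, optimal $\alpha$-resolutions and time sharing. The outer bound quotes the subset entropy inequality of Yeung and Zhang [8], which rests on a long analysis of a sequence of linear programs.

Later work has clarified the second prerequisite. Jiang, Marukala and Liu [9] explained the inequality through fractional covers, but obtained the covers from the analysis in [8]. Guo and Yeung [10] solved the linear programs in closed form and gave an easier proof of a weaker inequality, which suffices when combined with their explicit description of the MLD region. For the sum rate alone, Song, Shao and Chen [11] gave a single-letter lower bound for general sources. We know of no later proof of the whole theorem of [6].

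In this work we prove all the statements in the main results section of [6] without quoting either prerequisite.

For the inner bound, each description carries many weak, independent measurements of the source. A decoder recovers them one at a time, using the earlier ones as side information. Unequal rates merely change the strengths of the measurements. There is no joint decoding, typicality argument, MDS code or time sharing.

For the outer bound, we delete descriptions one at a time at random, using Tillé's rule from survey sampling [17]. The chain rule then gives the Yeung–Zhang inequality for all positive weights at once. The worst additive noise lemma used in [6] is replaced by a standard linear estimation bound.

Several ingredients are borrowed. The template, the enhanced distortions, and the auxiliary Gaussian variables of the converse and their variances are from [6]. The level-by-level converse goes back to [7, 8], and our deletion step is a weighted form of Han's inequality [18] that realizes the fractional covers of [9]. Successive Wyner–Ziv decoding appears in [12], and splitting into many weak layers in [13, 14]. The Gaussian behavior of the best-correlated codeword is studied in [15], and binning the index of a maximum is used in [16]. What we believe to be new is the direct construction of the whole inner region, the use of Tillé's rule for the entropy inequality, and the gap calculation.

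Section 2 sets up the problem, and Section 3 illustrates the ideas for three descriptions. Section 4 states the results, which are proved in Sections 5 and 6. Section 7 concludes, and two short computations are left to the appendices.

## 2 Notation, problem formulation and review

### 2.1 Notation and problem definition

Let $K\ge2$ and $I_K=\{1,\dots,K\}$. For $v\subseteq I_K$, write $r(v)=\sum_{i\in v}r_i$ and $S_v=(S_i,\,i\in v)$. The symbol $\log$ has base 2.

The source $X^n$ has i.i.d. $\mathcal N(0,1)$ components. A code consists of functions $S_i(X^n)\in\{1,\dots,M_i\}$, $i\in I_K$, and a reconstruction $\hat X_v^n(S_v)$ for each nonempty $v\subseteq I_K$. Fix $1=D_0\ge D_1\ge\dots\ge D_K>0$. A vector $\boldsymbol R$ belongs to the rate region $\mathcal R(\boldsymbol D)$ if, for every $\epsilon>0$ and all large $n$, some code satisfies
$$\tfrac1n\log M_i\le R_i+\epsilon,\qquad \tfrac1n\mathbb E\|X^n-\hat X_v^n\|^2\le D_{|v|}+\epsilon$$
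for all $i$ and $v$. The symmetric rate $R(\boldsymbol D)$ is the least $R$ with $(R,\dots,R)\in\mathcal R(\boldsymbol D)$. For $\boldsymbol A\in\mathbb R_+^K$, let
$$R_{\boldsymbol A}(\boldsymbol D)=\inf_{\boldsymbol R\in\mathcal R(\boldsymbol D)}\boldsymbol A\cdot\boldsymbol R,\qquad A_{\rm sum}=\sum_iA_i,\qquad A_{\min}=\min_iA_i .$$

Besides elementary probability, entropy identities and linear programming, we use three facts about Gaussians.

- A standard normal exceeds $a\ge0$ with probability at most $e^{-a^2/2}$.
- The maximum of $M$ independent standard normals, divided by $\sqrt{2\ln M}$, tends to 1 in probability.
- A random vector $Z$ in $\mathbb R^n$ with $\mathbb E\|Z\|^2\le na$ has $h(Z)\le\frac n2\log(2\pi ea)$.

### 2.2 Review of the multi-level diversity template

For $\alpha\in I_K$ and $\boldsymbol H\in\mathbb R_+^K$, define the polyhedra
$$\mathcal P_\alpha=\{r\in\mathbb R_+^K:\ r(v)\ge1\text{ whenever }|v|=\alpha\},\qquad \mathcal M(\boldsymbol H)=\mathbb R_+^K+\sum_{\alpha=1}^KH_\alpha\mathcal P_\alpha .$$
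Let $f_\alpha=f_\alpha(\boldsymbol A)=\min_{r\in\mathcal P_\alpha}\boldsymbol A\cdot r$, so that
$$\min_{\boldsymbol R\in\mathcal M(\boldsymbol H)}\boldsymbol A\cdot\boldsymbol R=\sum_\alpha f_\alpha H_\alpha. \tag{1}$$
Linear programming duality turns this definition into the one used in [6, 8]:
$$f_\alpha=\max\Big\{\sum_{|v|=\alpha}c(v):\ c\ge0,\ \sum_{v\ni i}c(v)\le A_i\text{ for all }i\Big\}. \tag{2}$$
A feasible $c$ is called an $\alpha$-resolution.

Averaging the constraints of $\mathcal P_\alpha$ over the $\alpha$-subsets of $v$ gives
$$\alpha\, r(v)\ge|v|\qquad\text{if } r\in\mathcal P_\alpha\text{ and }|v|\ge\alpha. \tag{3}$$
From (3), $\mathcal P_\alpha\subseteq\mathcal P_{\alpha+1}$ and $\mathbf 1/\alpha\in\mathcal P_\alpha$, we obtain
$$f_1\ge\dots\ge f_K=A_{\min},\qquad f_\alpha\le A_{\rm sum}/\alpha,\qquad f_\alpha(\mathbf 1)=K/\alpha. \tag{4}$$

### 2.3 The enhanced distortion vector

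Let $s_0=0$, $D_0^*=1$, and
$$s_\alpha=\max\Big\{s_{\alpha-1},\ \frac{1/D_\alpha-1}{\alpha}\Big\},\qquad D^*_\alpha=\frac1{1+\alpha s_\alpha}\le D_\alpha. \tag{5}$$
One may read $s_\alpha$ as a signal-to-noise ratio per description. For $\alpha\ge2$,
$$\frac1{1+\alpha s_{\alpha-1}}=\frac{(\alpha-1)D^*_{\alpha-1}}{\alpha-D^*_{\alpha-1}}. \tag{6}$$
Thus $D_\alpha^*$ is the smaller of $D_\alpha$ and (6), and $\boldsymbol D^*$ is the enhanced distortion vector of [6].

## 3 An illustration for $K=3$

This section previews the treatment of $2R_1+R_2+R_3$. The proofs do not depend on it.

For the inner bound, let a clock $\sigma$ run from $0$ to $s_3$. On the intervals $[0,s_1]$, $[s_1,s_2]$ and $[s_2,s_3]$, the three descriptions accumulate signal-to-noise ratio at speeds
$$(1,1,1),\qquad(0,2,2),\qquad(0,0,3).$$
During interval $\alpha$, any $k\ge\alpha$ descriptions together hold at least $k\sigma$. With this side information, a small increment $\delta$ costs at most about $\delta/(2(1+\alpha\sigma))$ nats. Integrating this cost gives the rates.

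For the outer bound, start with $\{1,2,3\}$ and delete 2 or 3 by a fair coin. Then delete one of the two survivors by another fair coin. Each deletion retains at least half of the entropy on average, that is,
$$2H(S_1)+H(S_2)+H(S_3)\ \ge\ H(S_1S_2)+H(S_1S_3)\ \ge\ H(S_1S_2S_3).$$
The conditional forms of these inequalities link one distortion level to the next.

## 4 Main results

Let $\infty=d_0>d_1\ge\dots\ge d_{K-1}>d_K=0$. For $\alpha\in I_K$, define
$$\hat H_\alpha=\frac12\log\frac{D^*_{\alpha-1}}{D^*_\alpha},\qquad \tilde H_\alpha=\frac12\log\frac{1+\alpha s_\alpha}{1+\alpha s_{\alpha-1}},$$
$$\underline H_\alpha(\boldsymbol d)=\frac12\log\frac{1+d_\alpha}{D_\alpha+d_\alpha}-\frac12\log\frac{1+d_{\alpha-1}}{D_\alpha+d_{\alpha-1}},$$
where $(1+d)/(D+d)=1$ at $d=\infty$. All three quantities are nonnegative. By (6), $\tilde H_\alpha$ is the quantity $\tilde H_\alpha(\boldsymbol D^*)$ of [6]. The statements below are numbered as in that paper.

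### 4.1 Approximating the symmetric rate

Let
$$\hat R=\sum_\alpha\frac{\hat H_\alpha}\alpha,\qquad \tilde R=\sum_\alpha\frac{\tilde H_\alpha}\alpha,\qquad \underline R=\sup_{\boldsymbol d}\sum_\alpha\frac{\underline H_\alpha(\boldsymbol d)}\alpha .$$

**Theorem 4.1** *We have $\hat R\ge\tilde R\ge R(\boldsymbol D)\ge\underline R$. Moreover,*
$$\hat R-\underline R\le\frac12\sum_{\alpha=2}^K\Big[\frac{\log\alpha}{\alpha-1}-\frac{\log(\alpha-1)}\alpha\Big]\triangleq\hat L(K)\le1.48, \tag{7}$$
$$\tilde R-\underline R\le\frac12\sum_{\alpha=2}^K\Big[\frac1{\alpha-1}-\frac1\alpha\Big]\log\alpha\triangleq\tilde L(K)\le0.92. \tag{8}$$

**Corollary 4.1** *If $D_1=\dots=D_{K-k}=1$, the sums in (7) and (8) may start at $\alpha=K-k+2$.*

### 4.2 Approximating the rate region

**Theorem 4.2** *For every $\boldsymbol d$ as above,*
$$\mathcal M(\hat{\boldsymbol H})\subseteq\mathcal M(\tilde{\boldsymbol H})\subseteq\mathcal R(\boldsymbol D^*)\subseteq\mathcal R(\boldsymbol D)\subseteq\mathcal M(\underline{\boldsymbol H}(\boldsymbol d)).$$

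**Theorem 4.3** *For $\boldsymbol A\in\mathbb R_+^K$, let $\underline R_{\boldsymbol A}=\sup_{\boldsymbol d}\sum_\alpha f_\alpha\underline H_\alpha(\boldsymbol d)$. Then*
$$\sum_\alpha f_\alpha\hat H_\alpha\ge\sum_\alpha f_\alpha\tilde H_\alpha\ge R_{\boldsymbol A}(\boldsymbol D)\ge\underline R_{\boldsymbol A}, \tag{9}$$
*and*
$$\sum_\alpha f_\alpha\hat H_\alpha-\underline R_{\boldsymbol A}\le\frac12\sum_{\alpha=2}^K\big[f_{\alpha-1}\log\alpha-f_\alpha\log(\alpha-1)\big], \tag{10}$$
$$\sum_\alpha f_\alpha\tilde H_\alpha-\underline R_{\boldsymbol A}\le\frac12\sum_{\alpha=2}^K(f_{\alpha-1}-f_\alpha)\log\alpha. \tag{11}$$
*Both bounds remain valid if, on their right sides, $f_\alpha$ is replaced by $A_{\rm sum}/\alpha$ for $\alpha<K$ and $f_K$ by $A_{\min}$.*

*Remark:* The last inclusion in Theorem 4.2 is the geometric form of the lower bound in (9). It gives a polyhedral outer bound for every $\boldsymbol d$, so no separate proof of polyhedrality is needed.

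## 5 Rate region approximation

### 5.1 Achievable region by successive binning

Put $x=X^n/\sqrt n$. In this subsection, arrows denote convergence in probability as $n\to\infty$. In particular, $\|x\|\to1$.

A *measurement of strength* $\delta>0$ is formed as follows. Draw a codebook of $M=\lceil e^{n\delta/2}\rceil$ vectors $G_1,\dots,G_M\in\mathbb R^n$ with i.i.d. $\mathcal N(0,1/n)$ entries. Let $J$ maximize $\langle G_j,x\rangle$. The measurement is $u=\sqrt\delta\,G_J$.

To send it *at rate* $\rho$, assign each index independently and uniformly to one of $\lceil2^{n\rho}\rceil$ bins, and send the bin of $J$. All codebooks and bin assignments are independent of each other and of $x$. The number of measurements and their strengths do not depend on $n$.

**Lemma 5.1** *Let $y$ be a sum of distinct measurements of total strength $t\ge0$.*

1. *We have $\langle x,y\rangle\to t$ and $\|y\|^2\to t^2+t$. Consequently $\|x-y/(1+t)\|^2\to1/(1+t)$.*
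2. *Suppose a further measurement $u$ of strength $\delta$ is sent at a rate $\rho>\dfrac{\delta\log e}{2(1+t)}$. A decoder that knows $y$ can recover $u$ with probability tending to one.*

**Proof.** Condition on $x$, and split each codeword into its coordinate along $x/\|x\|$ and its projection on $x^\perp$. These parts are independent, and $J$ depends only on the coordinates along $x$. Thus the projection of $G_J$ keeps its Gaussian law. Its coordinate along $x$ is the largest of $M$ independent $\mathcal N(0,1/n)$ variables, and tends to $\sqrt\delta$. Summing over the independent codebooks,
$$y=a\,\frac{x}{\|x\|}+\sqrt t\,z,$$
where $a\to t$ and $z$ is distributed as the projection of a $\mathcal N(0,I/n)$ vector on $x^\perp$. Since $\|z\|\to1$, the first claim follows.

Applying it to $y$, $u$ and $y+u$ gives $\langle u,y\rangle\to\delta t$. Hence, if $t>0$, the codeword of $u$ satisfies
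$$\frac{\langle G_J,y\rangle}{\|y\|}\to\sqrt{\frac{\delta t}{1+t}}.$$
Choose $\tau>0$ below this limit, close enough that $\frac12(\delta-\tau^2)\log e<\rho$. The list
$$\mathcal L=\{j:\langle G_j,y\rangle>\tau\|y\|\}$$
contains $J$ with probability tending to one. Since $y$ is independent of the codebook of $u$, we have $\mathbb E|\mathcal L|\le Me^{-n\tau^2/2}$.

The decoder looks for the unique member of $\mathcal L$ in the received bin. The bins are independent of $(\mathcal L,J)$, so another member shares the bin of $J$ with probability at most $Me^{-n\tau^2/2}2^{-n\rho}$, which tends to zero. If $t=0$, the same bound applies with $\tau=0$ and $\mathcal L=\{1,\dots,M\}$. ∎

**Theorem 5.1** $\mathcal M(\tilde{\boldsymbol H})\subseteq\mathcal R(\boldsymbol D^*)$.

**Proof.** Fix $r^\alpha\in\mathcal P_\alpha$ for each $\alpha$. It suffices to achieve $\sum_\alpha\tilde H_\alpha r^\alpha$.

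*Encoding.* Cut each interval $[s_{\alpha-1},s_\alpha]$ of positive length into $m$ equal slots. For each of its slots $[\sigma,\sigma+\eta]$ and each $i$ with $r_i^\alpha>0$, description $i$ carries a new measurement with
$$\delta=\alpha r_i^\alpha\eta,\qquad \rho=\Big(1+\frac1m\Big)\frac{\delta\log e}{2(1+\alpha\sigma)}.$$
As $m$ grows, the total rate of description $i$ tends to
$$\sum_\alpha r_i^\alpha\,\frac{\log e}2\int_{s_{\alpha-1}}^{s_\alpha}\frac{\alpha\,d\sigma}{1+\alpha\sigma}=\sum_\alpha r_i^\alpha\tilde H_\alpha .$$
Fix $m$ so that every rate is within $\epsilon/2$ of its limit.

*Decoding.* A decoder $v$ with $|v|=k$ processes the slots of $[0,s_k]$ in order. These slots have $\alpha\le k$, so by (3) its measurements in a slot have total strength $\alpha r^\alpha(v)\eta\ge k\eta$. On reaching the slot that starts at $\sigma$, it therefore holds strength $t\ge k\sigma\ge\alpha\sigma$. By Lemma 5.1, it can recover each of its measurements in that slot.

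There are finitely many steps, so a union bound on the first error shows that all succeed with probability tending to one. The decoder ends with a sum $y$ of strength $t_v\ge ks_k$. Its estimate of $x$ is $y/(1+t_v)$, replaced by zero if that vector has norm above 1 or a step returned no index.

*Distortion.* By Lemma 5.1, $\|y/(1+t_v)\|^2\to t_v/(1+t_v)<1$, and the squared error $\Delta_v$ of the estimate satisfies
$$\Delta_v\to\frac1{1+t_v}\le D_k^*.$$
Also $\Delta_v\le2\|x\|^2+2$, whose second moment is bounded in $n$. Uniform integrability gives $\mathbb E\sum_v|\Delta_v-1/(1+t_v)|\le\epsilon$ for large $n$. Some realization of the codebooks and bins satisfies the same inequality, and it is the required code. ∎

### 5.2 Outer bounding the rate region

The next lemma is the inequality of Yeung and Zhang [8], in the conditional form used in [6, 9]. The random sets in its proof are those of Tillé [17].

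**Lemma 5.2** *Suppose all $A_i>0$. There are random sets $V_1\subset\dots\subset V_K=I_K$, with $|V_\alpha|=\alpha$ and $\Pr(V_1=\{i\})=A_i/f_1$, such that*
$$f_\alpha\,\mathbb E\phi(V_\alpha)\ge f_{\alpha+1}\,\mathbb E\phi(V_{\alpha+1}),\qquad 1\le\alpha<K,$$
*for every set function of the form $\phi(v)=H(S_v|Y)$ with finite-valued $S_i$.*

**Proof.** The function $F(\lambda)=\sum_i\min(1,A_i/\lambda)$ is continuous and strictly decreasing on $[A_{\min},\infty)$, with $F(A_{\min})=K$ and $F(A_{\rm sum})=1$. Define $\lambda_\alpha$ in this range by $F(\lambda_\alpha)=\alpha$, and put $p_i^\alpha=\min(1,A_i/\lambda_\alpha)$. Starting from $V_K=I_K$, we construct sets with $\Pr(i\in V_\alpha)=p_i^\alpha$.

Suppose $V=V_{\alpha+1}$ has been constructed. Let
$$\theta=\frac{\lambda_{\alpha+1}}{\lambda_\alpha},\qquad q_i=1-\frac{p_i^\alpha}{p_i^{\alpha+1}}.$$
Then $0\le q_i\le1-\theta$, and $q_i=1-\theta$ whenever $p_i^{\alpha+1}<1$. In particular, almost surely each of the $K-\alpha-1$ indices outside $V$ has $q_i=1-\theta$. So $q(V)$ is a constant, and equals its mean:
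$$q(V)=\sum_ip_i^{\alpha+1}q_i=\sum_i(p_i^{\alpha+1}-p_i^\alpha)=1 .$$

We may therefore form $V_\alpha$ by deleting one element of $V$, choosing $i$ with probability $q_i$. Then $\Pr(i\in V_\alpha)=p_i^{\alpha+1}(1-q_i)=p_i^\alpha$. Given $V$, the mean decrease of $\phi$ is
$$\sum_{i\in V}q_i\,H(S_i|S_{V\setminus\{i\}},Y)\le(1-\theta)\,\phi(V),$$
by the chain rule and because conditioning reduces entropy. Hence $\lambda_\alpha\mathbb E\phi(V_\alpha)\ge\lambda_{\alpha+1}\mathbb E\phi(V_{\alpha+1})$.

It remains to see that $\lambda_\alpha=f_\alpha$. The weights $c(v)=\lambda_\alpha\Pr(V_\alpha=v)$ are feasible in (2), so $f_\alpha\ge\lambda_\alpha$. Conversely, an optimal $c$ satisfies
$$\alpha f_\alpha=\sum_i\sum_{v\ni i}c(v)\le\sum_i\min(f_\alpha,A_i).$$
Thus $F(f_\alpha)\ge\alpha$, and $f_\alpha\le\lambda_\alpha$. ∎

Following [6], set $Y_K=X$, $Y_0=0$, and $Y_{\alpha-1}=Y_\alpha+N_\alpha$ for $2\le\alpha\le K$. The noises $N_\alpha\sim\mathcal N(0,d_{\alpha-1}-d_\alpha)$ are independent over levels and time, and independent of the source. The following estimate is proved in Appendix A.

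**Lemma 5.3** *If decoder $v$ has mean squared error at most $D_\alpha$, which here may be any positive number, then*
$$H(S_v|Y^n_{\alpha-1})-H(S_v|Y^n_\alpha)\ge n\underline H_\alpha(\boldsymbol d).$$

**Theorem 5.2** *For every $\boldsymbol A\in\mathbb R^K_+$ and every $\boldsymbol d$, we have $R_{\boldsymbol A}(\boldsymbol D)\ge\sum_\alpha f_\alpha\underline H_\alpha(\boldsymbol d)$.*

**Proof.** First let all $A_i>0$, and take a code with distortions at most $\boldsymbol D$. Put
$$\phi_\alpha(v)=H(S_v|Y_\alpha^n),\qquad T_\alpha=f_\alpha\,\mathbb E\phi_{\alpha-1}(V_\alpha),\qquad T_{K+1}=0 .$$
Lemma 5.3 followed by Lemma 5.2 (or by $\phi_K\ge0$ when $\alpha=K$) gives
$$T_\alpha\ \ge\ nf_\alpha\underline H_\alpha+f_\alpha\mathbb E\phi_\alpha(V_\alpha)\ \ge\ nf_\alpha\underline H_\alpha+T_{\alpha+1}.$$
Therefore
$$\sum_iA_i\log M_i\ge\sum_iA_iH(S_i)=T_1\ge n\sum_\alpha f_\alpha\underline H_\alpha .$$
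Apply this with $D_\alpha+\epsilon$ in place of $D_\alpha$, and let $\epsilon\to0$.

For general $\boldsymbol A$, apply the result to $\boldsymbol A+\epsilon\mathbf 1$ at a fixed $\boldsymbol R\in\mathcal R(\boldsymbol D)$. Since $f_\alpha(\boldsymbol A+\epsilon\mathbf 1)\ge f_\alpha(\boldsymbol A)$ and $\underline H_\alpha\ge0$, letting $\epsilon\to0$ finishes the proof. ∎

### 5.3 Bounding the gap

**Proof of Theorems 4.2 and 4.3.** We have $\hat H_1=\tilde H_1$, and for $\alpha\ge2$,
$$0\le\hat H_\alpha-\tilde H_\alpha=\frac12\log\frac{1+\alpha s_{\alpha-1}}{1+(\alpha-1)s_{\alpha-1}}\le\frac12\log\frac\alpha{\alpha-1}. \tag{12}$$
Together with Theorem 5.1 and $\boldsymbol D^*\le\boldsymbol D$, this gives the first three inclusions of Theorem 4.2. An upward closed polyhedron is an intersection of half-spaces with nonnegative normals, so (1) and Theorem 5.2 give the fourth. Then (9) follows from (1).

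For the gap, choose $d_\alpha=1/s_\alpha$ for $\alpha<K$. Some entries may be infinite, but $\underline R_{\boldsymbol A}\ge\sum_\alpha f_\alpha\underline H_\alpha(\boldsymbol d)$ still holds by continuity. Put $b_\alpha=1/D_\alpha$ and
$$\gamma_\alpha=\frac12\log\frac{b_\alpha+s_\alpha}{1+s_\alpha}\quad(0\le\alpha<K),\qquad\gamma_K=0 .$$
Note that $\gamma_0=0$. Substitution gives $\underline H_\alpha=\frac12\log\frac{b_\alpha+s_{\alpha-1}}{1+s_{\alpha-1}}-\gamma_\alpha$ for every $\alpha\in I_K$. We claim that
$$\underline H_\alpha+\gamma_\alpha-\gamma_{\alpha-1}=\frac12\log\frac{b_\alpha+s_{\alpha-1}}{b_{\alpha-1}+s_{\alpha-1}}\ \ge\ \tilde H_\alpha. \tag{13}$$
If $s_\alpha=s_{\alpha-1}$, this holds because $\tilde H_\alpha=0$ and $b_\alpha\ge b_{\alpha-1}$. Otherwise $b_\alpha=1+\alpha s_\alpha$, and it holds because (5) always gives
$$b_{\alpha-1}+s_{\alpha-1}\le1+\alpha s_{\alpha-1}. \tag{14}$$

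Multiply (13) by $f_\alpha$ and sum by parts:
$$\sum_\alpha f_\alpha(\tilde H_\alpha-\underline H_\alpha)\le\sum_{\alpha=2}^K(f_{\alpha-1}-f_\alpha)\,\gamma_{\alpha-1}. \tag{15}$$
Here $f_{\alpha-1}\ge f_\alpha$ by (4), and $\gamma_{\alpha-1}\le\frac12\log\alpha$ by (14). This proves (11). Adding (12) with weights $f_\alpha$ proves (10).

On the right side of either bound, each $f_\alpha$ with $\alpha<K$ has a positive total coefficient. The last assertion of Theorem 4.3 therefore follows from (4). ∎

*Remark:* In [6], a loose constraint $D_\alpha>D_\alpha^*$ is handled by setting $d_\alpha=d_{\alpha-1}$. That choice is unavailable at $\alpha=K$, where $d_K=0$. Inequality (13) keeps the original distortions and covers this case too.

## 6 Symmetric rate approximation

**Proof of Theorem 4.1 and Corollary 4.1.** Since $\mathbf 1/\alpha\in\mathcal P_\alpha$, Theorem 5.1 gives $R(\boldsymbol D)\le\tilde R$, and (12) gives $\tilde R\le\hat R$.

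Now take $\boldsymbol A=\mathbf 1$, so that $f_\alpha=K/\alpha$. Then $KR(\boldsymbol D)\ge R_{\mathbf 1}(\boldsymbol D)\ge K\underline R$. Dividing (10) and (11) by $K$ gives the first inequalities in (7) and (8). The numerical constants are checked in Appendix B.

If $D_1=\dots=D_{K-k}=1$, then $s_{\alpha-1}=0$ for $\alpha\le K-k+1$. For these $\alpha$, both $\gamma_{\alpha-1}$ in (15) and the difference in (12) vanish, which proves the corollary. ∎

## 7 Conclusion

The approximation theorem of [6] follows from a one-measurement binning lemma, a random deletion rule and a linear estimate. Unequal rates enter the inner bound only through the averaging inequality (3). Unequal weights enter the outer bound only through the deletion probabilities. The code is tailored to squared error, and it bypasses, rather than reproves, the general single-letter PPR regions that [6] uses as intermediate results.

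## Appendix A: Proof of Lemma 5.3

Since $S_v\leftrightarrow Y_\alpha^n\leftrightarrow Y_{\alpha-1}^n$ is a Markov chain, the left side of the lemma equals $I(S_v;Y_\alpha^n|Y_{\alpha-1}^n)$. Let $\nu=d_{\alpha-1}-d_\alpha$. If $\nu=0$, both sides vanish. Otherwise put $\mu(a)=(1/a+1/\nu)^{-1}$, so that $\mu(a)=a$ when $\alpha=1$. For the Gaussian source,
$$h(Y_\alpha^n|Y_{\alpha-1}^n)=\tfrac n2\log\big(2\pi e\,\mu(1+d_\alpha)\big).$$

Let $a=D_\alpha+d_\alpha$. As an estimate of $Y_\alpha^n$, the reconstruction $\hat X_v^n$ has mean squared error at most $a$ per symbol. For $\alpha\ge2$, the vector $Y_{\alpha-1}^n$ is a second estimate, with an independent zero-mean error of variance $\nu$. The combination $(\nu\hat X_v^n+aY_{\alpha-1}^n)/(\nu+a)$ thus has mean squared error at most $\mu(a)$. For $\alpha=1$, use $\hat X_v^n$ itself. The maximum entropy bound gives
$$h(Y_\alpha^n|Y_{\alpha-1}^n,S_v)\le\tfrac n2\log\big(2\pi e\,\mu(D_\alpha+d_\alpha)\big). \tag{16}$$
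Subtracting,
$$I(S_v;Y_\alpha^n|Y_{\alpha-1}^n)\ge\frac n2\log\frac{\mu(1+d_\alpha)}{\mu(D_\alpha+d_\alpha)}=n\underline H_\alpha(\boldsymbol d).\qquad∎$$

*Remark (general sources):* Inequality (16) holds for any memoryless source of unit variance. Take $d_\alpha=D_\alpha/(1-D_\alpha)$ for all $\alpha\in I_K$. Now $Y_K$ is $X$ plus Gaussian noise of variance $d_K$, and $Y_\alpha$ is taken constant if $D_\alpha=1$. The layer rates of the separation scheme in [6] are $H'_\alpha=I(X;Y_\alpha|Y_{\alpha-1})$. They vanish if $d_\alpha=d_{\alpha-1}$, and otherwise
$$H'_\alpha=h(Y_\alpha|Y_{\alpha-1})-\tfrac12\log\big(2\pi e\,\mu(d_\alpha)\big).$$
Since $\mu(D_\alpha+d_\alpha)\le2\mu(d_\alpha)$, the proof of Theorem 5.2 applies with $\max(0,H'_\alpha-\frac12)$ in place of $\underline H_\alpha$. This gives $R_{\boldsymbol A}(\boldsymbol D)\ge\sum_\alpha f_\alpha(H'_\alpha-\frac12)$, the gap bound of [6, Theorems 5.5 and 6.5].

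## Appendix B: The constants in Theorem 4.1

Let $\ell_j=\ln(1+1/j)$ and $a_j=\frac1j+\frac1{j+1}$. Summation by parts gives
$$2\ln2\cdot\tilde L(K)=\sum_{j=1}^{K-1}\frac{\ell_j}j-\frac{\ln K}K,\qquad 2\ln2\cdot\hat L(K)=\sum_{j=1}^{K-1}a_j\ell_j-\frac{\ln K}K .$$
Convexity of $1/x$ gives $\ell_j\le a_j/2$. The slack exceeds $0.0568$ for $j=1$ and $0.0112$ for $j=2$. Also,
$$\sum_{j\ge1}\frac{a_j}{2j}=\frac{\pi^2}{12}+\frac12<1.3225,\qquad \sum_{j\ge1}\frac{a_j^2}2=\frac{\pi^2}6+\frac12<2.1450 .$$
Extending the finite sums to infinity and using $2\ln2>1.386$, we find
$$\tilde L(K)<\frac{1.3225-0.0568}{1.386}<0.92,\qquad \hat L(K)<\frac{2.1450-\frac32(0.0568)-\frac56(0.0112)}{1.386}<1.48.\qquad∎$$
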